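\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Non-K\"ahler Hamiltonian circle manifolds\\ with second Betti number~1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct closed simply connected symplectic manifolds with second Betti number~1 that carry a semi-free Hamiltonian circle action and are not homotopy equivalent to any compact K\"ahler manifold. They realize infinitely many homotopy types in a fixed dimension.
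\end{abstract}

\section*{Introduction}

A Hamiltonian circle manifold is a closed connected symplectic manifold $(M,\omega)$ with an effective Hamiltonian action of $S^1$. Projective spaces, quadrics of dimension at least~3 and Grassmannians are examples with $b_2=1$. Whenever $b_2=1$, such a manifold is positive monotone, that is, $c_1(M)$ is a positive multiple of $[\omega]$. If $\omega$ is K\"ahler, $M$ is therefore a Fano manifold with Picard number~1, and these form finitely many families in each dimension \cite{KMM92}.

The problem is whether every Hamiltonian circle manifold with $b_2=1$ is K\"ahler, and whether there are at least finitely many of them in each dimension. We answer both questions negatively, even up to homotopy equivalence. In each real dimension $96a-16$ with $a\geq 8$, we construct infinitely many homotopy types of simply connected Hamiltonian circle manifolds with $b_2=1$ for which the hard Lefschetz property fails (Theorem~\ref{main}).

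Both answers are positive in dimension~4 by Y.~Karshon \cite{Ka99}, and in dimension~6 by S.~Tolman \cite{To10} and D.~McDuff \cite{Mc09}. The case of isolated fixed points in higher dimension is studied by L.~Godinho, N.~Lindsay and S.~Sabatini \cite{GLS24}. Tolman's non-K\"ahler torus action \cite{To98} has $b_2=2$. For general $b_2$, J.~Fine and D.~Panov conjectured that monotone Hamiltonian circle manifolds of dimension~6 are diffeomorphic to Fano threefolds \cite{FP15} (see \cite{LP17}), and the question is raised in all dimensions in \cite[Question 1.1]{CK23} and \cite[Problem 1.1]{CSS23}. The twistor spaces of hyperbolic manifolds \cite{Re93,FP10} give monotone manifolds that are not K\"ahler. Their products with $\Pbb^1$ have a Hamiltonian action, but they have infinite fundamental group and $b_2\geq 2$. Our actions have non-isolated fixed points, so they do not answer Questions (E) and (F) of \cite{KSZ26}, which assume that the fixed points are isolated.

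The method is to smooth a singular Fano variety symplectically, with a braid monodromy of our choice. Braids were used to build non-algebraic symplectic curves by B.~Moishezon \cite{Mo94} and in \cite{FS99,Sm01,ADK03}. Trading twists for commutators over a base of large genus is a standard device for Lefschetz fibrations \cite{EKKOS02}, and reading Alexander invariants from braid monodromy is due to A.~Libgober \cite{Li89}.\\

Section~\ref{s1} fixes notation and collects the classical facts that we need.

In Section~\ref{s2} we find a circle-invariant linear section of a Grassmannian that is singular exactly along a fixed rational curve, and we put its equation in normal form.

Section~\ref{s3} gives a criterion for a perturbation of this equation to define a symplectic manifold.

In Section~\ref{s4} we factor the full twist inside the stabilizer of a coloring, with a number of commutators that does not depend on the number of strands.

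In Section~\ref{s5} we turn this factorization into a perturbation and prove the main theorem.

\section{Notation}\label{s1}

Fix an integer $a\geq 8$ and put
$$p=6a,\qquad N=2p=12a,\qquad n=4N-8.$$

We use the following criterion \cite{Do96}. Let $\varphi$ be a smooth section of a complex line bundle on a symplectic manifold with a compatible almost complex structure. If
\begin{equation}\label{don}
|\bar\partial\varphi|<|\partial\varphi|
\end{equation}
at each zero of $\varphi$, then the zero set is cut out transversally and is symplectic.

Let $\mathcal P$ be the space of monic complex polynomials of degree $N$, and $\mathcal P^\circ$ the complement of the discriminant. The braid group $B_N=\pi_1(\mathcal P^\circ)$ is the group of compactly supported mapping classes of the plane with $N$ marked points. We write $\sigma_1,\ldots,\sigma_{N-1}$ for its standard generators and $\Delta^2$ for the full twist. A \emph{half-twist} is a conjugate of $\sigma_1$; it corresponds to an arc joining two marked points. Half-twists are the monodromies of small discs that meet the discriminant once, transversally and positively.

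For $P\in\mathcal P$, put
$$C_P=\{f^6=P(w)\}\subset\Cbb^2,\qquad Z_P=\{u_1^2+\cdots+u_{n-2}^2+f^6=P(w)\}\subset\Cbb^n.$$
Over $\mathcal P^\circ$ these form locally trivial families of Milnor fibres. A braid acts on $C_P$ by its lift that is the identity near infinity. Since $n-2$ is even, Picard--Lefschetz theory and the Sebastiani--Thom theorem give the following facts \cite[Chap.~2]{AGV88}.
\begin{enumerate}
\item[(A)] For $P\in\mathcal P^\circ$, the variety $Z_P$ has the homotopy type of a wedge of $(n-1)$-spheres. There is a $B_N$-equivariant isomorphism $H_1(C_P)\simeq H_{n-1}(Z_P)$ that preserves the intersection forms up to sign.
\item[(B)] Over a small disc as above, the total space of the family $(Z_P)$ retracts onto the singular fibre, so its $H_n$ vanishes with any coefficients. The classes of $H_1(C_P)\simeq H_{n-1}(Z_P)$ carried by the preimage of the arc of the half-twist (the \emph{vanishing cycles}) are zero in this total space.
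\end{enumerate}

\section{A singular linear section of a Grassmannian}\label{s2}

Let $V$ be the simple $\mathfrak{sl}_2$-module of dimension $N$, and let $\Lambda=\Cbb\,\mathrm{id}\oplus\mathfrak{sl}_2\subset\operatorname{End}(V)$. Each $\lambda\in\Lambda$ defines a skew form on $V\oplus V^*$,
$$\omega_\lambda\big((x,\xi),(x',\xi')\big)=\langle\xi',\lambda x\rangle-\langle\xi,\lambda x'\rangle .$$
These forms give a section $s$ of the rank~4 bundle $E=\Lambda^*\otimes\mathcal O(1)$ on $G=\Gr(2,V\oplus V^*)$. Let $X$ be its zero locus. As $\dim G=4N-4$, the expected dimension of $X$ is $n$.

The circle acts on $V\oplus V^*$ with weight~1 on $V$ and weight~0 on $V^*$. We fix an invariant Hermitian metric, and $\omega$ denotes the corresponding K\"ahler form of $G$. The action on $G$ is Hamiltonian, and it is free outside its fixed locus
$$\Gr(2,V)\ \sqcup\ \big(\Pbb(V)\times\Pbb(V^*)\big)\ \sqcup\ \Gr(2,V^*).$$
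We lift it to $E$ so that $s$ is invariant. It is then trivial on the fibres of $E$ over $\Pbb(V)\times\Pbb(V^*)$.

\subsection{The singular locus}

\begin{lem}\label{sing}
The section $s$ vanishes transversally outside a smooth rational curve $\Sigma\subset\Pbb(V)\times\Pbb(V^*)$. Along $\Sigma$, the differential $ds$ has rank~$3$ and its cokernel has degree $2N$.
\end{lem}

\begin{proof}
At a point $U\in X$, an element $\lambda\neq0$ annihilates the image of $ds$ if and only if $U\subset\ker\omega_\lambda=\ker\lambda\oplus\ker{}^t\lambda$. A nonzero element of $\mathfrak{sl}_2$ acts on $V$ either with distinct eigenvalues or with one Jordan block. So $\lambda$ has corank at most~1, and the condition reads $U=\ker\lambda\oplus\ker{}^t\lambda$.

If $\lambda$ is semisimple, these two lines pair non-trivially, and $U\notin X$. Otherwise $\lambda$ is a nilpotent element of $\mathfrak{sl}_2$. Then $\Lambda\cdot\ker\lambda=\ker\lambda^2\subset\operatorname{im}\lambda$, so $U\in X$.

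Thus $\Sigma$ is the image of the conic of nilpotent elements in $\Pbb(\Lambda)$. It maps isomorphically onto a rational normal curve in each of $\Pbb(V)$ and $\Pbb(V^*)$. In particular $U$ determines $\Cbb\lambda$. The cokernel of $ds$ is $(\Cbb\lambda)^*\otimes\mathcal O(1)$, of degree $2+2(N-1)$.
\end{proof}

\subsection{The equation of $X$ along $\Sigma$}

\begin{prop}\label{normal}
A neighbourhood of $\Sigma$ in $X$ lies in an invariant symplectic submanifold $W$ of $G$ with the following properties. There is a smooth equivariant identification of $W$ with a neighbourhood of the zero section of a complex vector bundle
$$\nu\oplus L\oplus L^2\lra\Sigma,$$
where $\nu$ has rank $n-2$ and $L$ is a line bundle of degree~$2$ with trivial action. Write $(u,w,y)$ for a point of a fibre.
\begin{enumerate}
\item[(i)] The fibres of $W\to\Sigma$ are complex submanifolds of $G$, on which the identification is holomorphic. Along $\Sigma$, the subspaces $T\Sigma$, $\nu$, $L$ and $L^2$ of $TG$ are mutually orthogonal.
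\item[(ii)] $X\cap W$ is the zero set of an invariant smooth map $\varphi:W\to L^N$, holomorphic on the fibres, of the form
$$\varphi=q(u)+F_0(w,y)+\psi(w,y),\qquad F_0=\prod_{k=1}^p(y-\kappa_kw^2).$$
Here $q$ is a nondegenerate quadratic form, the smooth functions $\kappa_k:\Sigma\to\Cbb$ are distinct at each point, and $\psi$ contains only monomials $w^iy^j$ with $i+2j>N$.
\end{enumerate}
\end{prop}

\begin{proof}
For $U\in\Sigma$, consider the chart $T_UG=\operatorname{Hom}(U,U^\perp)\subset G$, on which $\mathcal O(1)$ is naturally trivialized. Let $G_U$ be the hyperplane of this chart orthogonal to $T_U\Sigma$. Small balls in the $G_U$ are the fibres of an invariant tubular neighbourhood of $\Sigma$. On $G_U$ the section $s$ is a holomorphic map to $E_U=E'_U\oplus E''_U$, where $E'_U=\operatorname{im}ds$ and $E''_U$ is its orthogonal complement.

Let $W$ be the zero set of the $E'$-component of $s$, and $\varphi$ the restriction to $W$ of the $E''$-component. Near $\Sigma$, the set $W$ is a manifold with complex fibres $W_U$ of dimension $n$. It is symplectic there, because $TW|_\Sigma=\ker ds$ is complex. Orthogonal projection identifies $W_U$ with an open subset of its tangent space at $U$.\\

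We first determine the singularity of $\varphi|_{W_U}$. Let $s_0$ and $s_1,s_2,s_3$ be the components of $s$ in $E''_U$ and $E'_U$, so that $s_0$ corresponds to the nilpotent element $\lambda_0$ attached to $U$. Consider the hypersurface
$$\mathcal H=\{([\lambda],U')\mid\omega_\lambda|_{U'}=0\}\subset\Pbb(\Lambda)\times G$$
near $([\lambda_0],U)$. Its intersection with $\Pbb(\Lambda)\times G_U$ has equation $s_0+\mu_1s_1+\mu_2s_2+\mu_3s_3=0$. Take $s_1,s_2,s_3$ as part of a system of coordinates and translate the $\mu_i$. The equation becomes $\varphi|_{W_U}$ plus a nondegenerate quadratic form in six further variables.

On the other hand, near $\lambda_0$, multiplication on both sides by invertible holomorphic matrices brings $\lambda$ to the form $\operatorname{diag}(\det\lambda,1,\ldots,1)$. After the corresponding change of coordinates on $G$, which depends on $\lambda$, the equation of $\mathcal H$ is $\det\lambda+Q(z)=0$, where $Q$ is nondegenerate in $4N-4$ variables. If $\lambda=w\,\mathrm{id}+\lambda'$ and $\lambda'\in\mathfrak{sl}_2$ has eigenvalues $\pm\sqrt y$ on $\Cbb^2$, then
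\begin{equation}\label{det}
\det\lambda=\prod_{k=1}^p\big(w^2-(2k-1)^2y\big).
\end{equation}
The curve $w=y=z=0$ projects isomorphically to a germ of $\Sigma$. Hence $\Pbb(\Lambda)\times G_U$ is transverse to it, and $(w,y,z)$ restrict to coordinates on $\Pbb(\Lambda)\times G_U$.

Comparing the two equations, we see that $\varphi|_{W_U}$ has the same Tjurina algebra as the plane curve (\ref{det}). In particular its Hessian has a kernel $K_U$ of dimension~2.\\

Let $\nu_U$ be the orthogonal complement of $K_U$ in $T_UW_U$. The splitting lemma gives $\varphi=q(u)+\varphi_K(k)$, with $u\in\nu$ and $k\in K$. The usual change of coordinates involves no choice: one solves $\partial_u\varphi=0$, translates $u$, and takes the square root of an operator close to the identity. It is therefore smooth in $U$, equivariant, holomorphic on the fibres and tangent to the identity.

An isolated hypersurface singularity of given dimension is determined by its Tjurina algebra \cite{MY82}. So each curve $\varphi_K=0$ has $p$ smooth branches, any two of which meet with multiplicity~2. Let $L\subset K$ be their common tangent line and $L'$ its orthogonal complement. For $w\in L$ and $y\in L'$, of weights 1 and~2, we get
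$$\varphi_K=\kappa_0\prod_{k=1}^p(y-\kappa_kw^2)+(\mbox{terms of weight}>N),$$
with $\kappa_0$ nowhere zero and $\kappa_1,\ldots,\kappa_p$ distinct. Since $\Sigma$ is simply connected, $\kappa_1,\ldots,\kappa_p$ are global sections of $L'\otimes L^{-2}$. We use $\kappa_1-\kappa_2$ to identify $L'$ with $L^2$, and $\kappa_0$ to identify $E''$ with $L^N$. Then $L$ has degree~2 by Lemma~\ref{sing}. The circle acts trivially on $L$ because it does so on $E''$.
\end{proof}

\section{Symplectic smoothings}\label{s3}

We now replace $F_0$ by another map, on a very small scale. As in Thurston's construction \cite{Th76}, the derivatives along the fibres then dominate. Since the base has real dimension~2, only a sign condition remains at the points where they vanish.

\begin{defi}\label{adm}
A smooth map $F:L\oplus L^2\to L^N$ over $\Sigma$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $F=F_0$ outside a compact set;
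\item[(ii)] at each zero of $F$, either $|\partial F/\partial y|>|\partial F/\partial\bar y|$, or $F$ is holomorphic on the fibres in a neighbourhood of that zero;
\item[(iii)] at each zero where the differential along the fibre vanishes, the induced map $dF:T\Sigma\to L^N$ is an orientation-preserving isomorphism.
\end{enumerate}
In that case $Y_F=\{q(u)+F(w,y)=0\}$ is cut out transversally in $\nu\oplus L\oplus L^2$.
\end{defi}

\begin{prop}\label{smooth}
Let $F$ be admissible and let $Y$ be a relatively compact open subset of $Y_F$. Then there is a closed invariant symplectic submanifold $M\subset G$ of real dimension $2n$ such that:
\begin{enumerate}
\item[(i)] $Y$ embeds as an open subset of $M\cap W$, compatibly up to homotopy with the projections to $\Sigma$;
\item[(ii)] $M$ is simply connected, $H^2(M;\Zbb)$ is freely generated by the class $H$ of $\mathcal O(1)$, and $c_1(M)=(2N-4)H$.
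\end{enumerate}
\end{prop}

\begin{proof}
Choose a compactly supported function $\chi$ of $|u|$ that equals~1 on a large ball and varies slowly. We can arrange that $\chi=1$ near $\overline Y$, and that $2|F-F_0|\,|\partial\chi|<|\partial q|$ for $u\neq0$, the derivatives being taken along the fibres. For small $\delta>0$, put
$$\varphi_\delta=\varphi+\delta^N\chi(u/\delta^p)\,(F-F_0)(w/\delta,y/\delta^2).$$
Let $M$ be the union of $X\setminus W$ and the zero set of $\varphi_\delta$. In the coordinates $(u',w',y')=(u/\delta^p,w/\delta,y/\delta^2)$, the maps $\delta^{-N}\varphi_\delta$ converge in $C^\infty$ on compact sets to
$$\varphi'=q+F_0+\chi\cdot(F-F_0).$$
This gives the embedding in (i) for small $\delta$. Outside a fixed compact set in these coordinates, $M$ coincides with the complex manifold $X\setminus\Sigma$. So we only have to check (\ref{don}) on that compact set.

Split $TW$ into the vertical subbundle and its $\omega$-orthogonal complement. Give the first its complex structure and the second the one lifted from $\Sigma$. Near $\Sigma$ this defines a compatible almost complex structure for which the splitting is orthogonal. Write $d=d_v+d_h$ accordingly. The horizontal subbundle is tangent to the zero section, and the points under consideration are at distance $O(\delta)$ from it. Hence, in a local unitary trivialization,
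\begin{equation}\label{hor}
d_h\varphi_\delta=\delta^N\big(d_\Sigma\varphi'+o(1)\big)+O(\delta)\,|d_v\varphi_\delta|,
\end{equation}
where $d_\Sigma$ is the partial differential along the base. The components of $d_v\varphi_\delta$ along $u$, $y$ and $w$ are those of $d_v\varphi'+o(1)$, multiplied by $\delta^p$, $\delta^{N-2}$ and $\delta^{N-1}$ respectively.

Suppose that (\ref{don}) fails at some zero of $\varphi_\delta$ for a sequence $\delta\to0$. We may assume that these zeros converge, in the rescaled coordinates, to a zero $z$ of $\varphi'$. There are three cases.

\emph{Case 1: $u'\neq0$ at $z$.} Since $p<N-2$, the $u$-component dominates all the others, and it satisfies (\ref{don}) by the choice of $\chi$.

In the other two cases $u'=0$ at $z$. Then $z$ is a zero of $F$, and $\varphi_\delta$ is holomorphic in $u$ near $z$.

\emph{Case 2: $|\partial F/\partial y|>|\partial F/\partial\bar y|$ at $z$.} We have
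$$|\bar\partial_v\varphi_\delta|=\delta^{N-2}\big(|\partial F/\partial\bar y|+o(1)\big),\qquad
|\partial_v\varphi_\delta|\geq\delta^{N-2}\big(|\partial F/\partial y|-o(1)\big),$$
and $|d_h\varphi_\delta|=o(|\partial_v\varphi_\delta|)$ by (\ref{hor}). So (\ref{don}) holds.

\emph{Case 3: $F$ is holomorphic on the fibres near $z$.} Then $\bar\partial_v\varphi_\delta=0$. Put $A=|\partial_v\varphi_\delta|$. If $d_vF\neq0$ at $z$, then $A\geq c\,\delta^{N-1}$ for some $c>0$, and $A$ dominates (\ref{hor}). Otherwise $d_\Sigma\varphi'$ is an orientation-preserving isomorphism at $z$. Then (\ref{hor}) gives constants $c,c'>0$ such that
$$|\partial\varphi_\delta|^2-|\bar\partial\varphi_\delta|^2\ \geq\ A^2+c\,\delta^{2N}-c'\delta\,(A^2+\delta^{2N}),$$
which is positive for small $\delta$.

Each case is a contradiction, so $M$ is a symplectic submanifold for small $\delta$.\\

To prove (ii), we use the moment map of $M$, which is a Morse--Bott function whose critical set is the fixed locus. Near $\Gr(2,V)$ and $\Gr(2,V^*)$ we have $M=X$. With a suitable sign, the first is the minimum and the second has index $4N-8$. At any other fixed point, $TM$ is the kernel of an equivariant map from $TG$ to a trivial representation. So the index is the same as in $G$, namely $2N-2$. Thus, up to homotopy, $M$ is obtained from $\Gr(2,V)$ by attaching cells of dimension at least $2N-2$. This gives $\pi_1(M)$ and $H^2(M;\Zbb)$. Finally, $c_1(M)$ is computed on $\Gr(2,V)$ by adjunction in $G$.
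\end{proof}

\section{Colored braids}\label{s4}

Fix $P\in\mathcal P^\circ$ and standard meridians of its roots, based near infinity. Let $R$ be a commutative ring with an element $t$ such that $1+t+\cdots+t^5=0$ and $1-t$ is invertible. For $c\in R$, let $r_c$ be the affine map $x\mapsto tx+(1-t)c$ of $R$. It satisfies $r_c^6=1$.

\begin{defi}
A \emph{coloring} is an element $c\in R^N$. We identify it with the homomorphism $\rho_c$, from the fundamental group of the complement of the roots to the affine group of $R$, that sends the $i$-th meridian to $r_{c_i}$. A \emph{block} is a group of six consecutive strands with the same color.
\end{defi}

The group $B_N$ acts linearly on colorings and fixes the constant ones. The generator $\sigma_i$ changes only $c_i$ and $c_{i+1}$, and it fixes $c$ if and only if $c_i=c_{i+1}$. The homomorphism $\rho_c$ is trivial on the loop that surrounds a block. This has two consequences.
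\begin{enumerate}
\item[(C)] If the strands are divided into blocks, a braid that moves the blocks as cables only permutes their colors.
\item[(D)] Pushing one block along a loop $\gamma$ in the complement of the other roots applies $\rho_c(\gamma)^{\pm1}$ to its color. It does not change the other colors.
\end{enumerate}

Let $\ell\geq5$ be a prime and $\zeta$ a primitive sixth root of unity. Unless otherwise stated, we take
$$R=\Zbb[\zeta]\times\Zbb/\ell,\qquad t=(\zeta,-1).$$
Here $1-t=(\zeta^{-1},2)$ is invertible, and $t$ generates the ring $R$ because $t^2-t+1=(0,3)$. The group generated by $r_0$ and $r_1$ contains the translations by the $t^i(1-t)$, hence all translations.

Let $c^0$ be the coloring whose first $N-18$ entries are~0 and whose last 18 entries are~1. Let $\Gamma\subset B_N$ be its stabilizer.

\begin{prop}\label{fact}
There is a relation
$$\Delta^2=h_1\cdots h_m\,[\alpha_1,\beta_1]\cdots[\alpha_6,\beta_6]$$
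in which all the $h_j$, $\alpha_j$, $\beta_j$ belong to $\Gamma$, the $h_j$ are half-twists, and every $\sigma_i$ with $i\neq N-18$ occurs among the $h_j$.
\end{prop}

\begin{proof}
For two adjacent groups of strands $I$ and $J$, let $\lambda(I,J)$ be the positive pure braid in which the cables $I$ and $J$ turn once around each other. The full twists of these groups satisfy $\Delta^2_{I\cup J}=\Delta^2_I\,\Delta^2_J\,\lambda(I,J)$.

Apply this formula to the strands of color~0 and the strands of color~1. The first two factors give a positive word in the $\sigma_i$, $i\neq N-18$, in which each of them occurs. These generators lie in $\Gamma$. To treat the third factor, divide the strands of color~0 into two groups of at least two blocks each, and the strands of color~1 into three blocks. The third factor is then a product of six braids, in each of which one of the two groups turns once around one of the three blocks.

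It suffices to write each of these six braids as one commutator times a product of half-twists, all in $\Gamma$. Indeed, the commutators can then be moved to the right by conjugating them.

By (C), we may conjugate by a braid of blocks and permute the colors accordingly. So we may assume that the coloring, now called $c$, begins with four consecutive groups
$$I,\quad S,\quad J,\quad S'.$$
Here $I$ has color~0, $J$ is a block of color~1, and each of $S$ and $S'$ consists of one block of color~0 and one block of color~1. The braid to be factored is
$$\lambda_2=\lambda_1^{-1}\lambda(I,S\cup J),\qquad\mbox{where }\lambda_1=\lambda(I,S).$$
Both $\lambda_1$ and $\lambda_2$ fix $c$.

Let $c'$ be obtained from $c$ by giving $J$ the color~0. Up to conjugation by the exchange of $I$ and $S$, the braid $\lambda_2$ is a positive word on the strands of $I\cup J$. So $\lambda_2$ is a product of half-twists that fix $c'$.

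Since $r_0$ and $r_1$ generate all translations, (D) gives a braid $\beta$ on the strands of $S\cup J$ with $\beta c=c'$. It also gives a braid $\beta'$ on the strands of $J\cup S'$ with $\beta'c=c'$. Then $\gamma=\beta^{-1}\beta'$ fixes $c$. Now $\beta$ commutes with $\lambda(I,S\cup J)=\lambda_1\lambda_2$, and $\beta'$ commutes with $\lambda_1$. Therefore
$$\lambda_1\lambda_2=(\beta^{-1}\lambda_1\beta)(\beta^{-1}\lambda_2\beta)=(\gamma\lambda_1\gamma^{-1})(\beta^{-1}\lambda_2\beta),$$
that is,
$$\lambda_2=[\lambda_1^{-1},\gamma]\cdot\beta^{-1}\lambda_2\beta .$$
The last factor is a product of half-twists that fix $c$, as required.
\end{proof}

Let $\Gamma_0\subset\Gamma$ be the subgroup generated by the $h_j$, $\alpha_j$ and $\beta_j$.

\begin{lem}\label{class}
There is a $\Gamma$-invariant class
$$v=(v',v'')\in H_1(C_P;R)=H_1(C_P;\Zbb[\zeta])\times H_1(C_P;\Zbb/\ell)$$
with the following properties.
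\begin{enumerate}
\item[(i)] $v$ is a linear combination of vanishing cycles of the $\sigma_i$ with $i>N-18$.
\item[(ii)] There is $x'\in H_1(C_P;\Zbb)$ with $x'\cdot v'\neq0$.
\item[(iii)] There is $x''\in H_1(C_P;\Zbb)$ with $x''\cdot v''\neq0$, on which every $\Gamma_0$-invariant class of $H^1(C_P;\Qbb)$ vanishes.
\end{enumerate}
\end{lem}

\begin{proof}
The homomorphism $\rho_{c^0}$ defines a covering of the complement of the roots, with group $R\rtimes\langle r_0\rangle$ and with $\langle r_0\rangle\simeq\Zbb/6$. It is trivial on the loop at infinity, so the base point trivializes the covering near infinity. This covering is a principal $R$-covering of $C_P$ minus its ramification points, and it extends over those points because $r_c^6=1$. The subgroup $\langle r_0\rangle$ gives a section over the ends of $C_P$.

We obtain a class $v\in H^1_c(C_P;R)\simeq H_1(C_P;R)$. It is fixed by $\Gamma$, and a generator $\tau$ of the deck group of $C_P\to\Cbb$ multiplies it by $t^{\pm1}$.

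(i) Outside a disc containing exactly the last 18 roots, the monodromy lies in $\langle r_0\rangle$, so the section extends there. Hence $v$ is carried by the preimage of this disc. That preimage retracts onto the preimage of the chain of arcs of the $\sigma_i$, $i>N-18$, whose $H_1$ is generated by their vanishing cycles.

(ii) A loop with monodromy $r_1r_0^{-1}$ lifts to a loop $x'$ in $C_P$. Then $x'\cdot v=\pm t^i(1-t)$ for some $i$, and both components of this element are nonzero.

(iii) Put $x''=\sum_{i=0}^5(-1)^i\tau^ix'$. Then $x''\cdot v''=6\,x'\cdot v''\neq0$ and $\tau x''=-x''$. As $\tau$ commutes with the braid action, it suffices to show that the $(-1)$-eigenspace of $\tau$ in $H^1(C_P;\Qbb)$ has no nonzero $\Gamma_0$-invariant element.

This eigenspace is the space of colorings for $(R,t)=(\Qbb,-1)$, modulo the constant colorings. Suppose that a nonconstant coloring $c$ is $\Gamma_0$-invariant modulo constants. Invariance under $\sigma_i$ gives $c_i=c_{i+1}$ for $i\neq N-18$. So we may assume that $c$ consists of $N-18$ zeros followed by 18 ones.

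Braids preserve integral colorings, and modulo~2 they act on them through their underlying permutations. Since $N-18\neq18$, the group $\Gamma_0$ must preserve the set of the last 18 strands. On the group of braids that preserve this set, the linking number between these strands and the others is a homomorphism to $\Zbb$. It vanishes on half-twists and on commutators, but not on $\Delta^2$. This contradicts Proposition~\ref{fact}.
\end{proof}

\section{Non-K\"ahler manifolds}\label{s5}

\begin{teo}\label{main}
Let $a\geq8$ and $n=48a-8$. For each prime $\ell\geq5$, there is a closed simply connected positive monotone symplectic manifold $(M_\ell,\omega)$ of real dimension $2n$, with $H^2(M_\ell;\Zbb)\simeq\Zbb$ and with a semi-free Hamiltonian circle action, such that:
\begin{enumerate}
\item[(i)] multiplication by $[\omega]$ from $H^{n-1}(M_\ell;\Cbb)$ to $H^{n+1}(M_\ell;\Cbb)$ is not injective;
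\item[(ii)] $H_{n-1}(M_\ell;\Zbb)$ has an element of order $\ell$.
\end{enumerate}
In particular, no $M_\ell$ is homotopy equivalent to a compact K\"ahler manifold, and the $M_\ell$ have infinitely many homotopy types.
\end{teo}

The commutators of Proposition~\ref{fact} require a base of large genus, whereas $\Sigma$ is rational. We therefore pass to a covering of $\Sigma$. Give $L$ a holomorphic structure and choose $h\in H^0(\Sigma,L^{2a})$ with $4a$ simple zeros. Put
$$f=y^a-h,\qquad\Sigma'=\{f=0\}\subset L^2 .$$
The curve $\Sigma'$ is a cyclic covering of $\Sigma$ of degree $a$, totally ramified over the zeros of $h$. It has genus $g=(a-1)(2a-1)$, and the pull-back of $L$ has degree $e=2a$. Since $a\geq8$,
\begin{equation}\label{genus}
g\geq6e .
\end{equation}
We use the same letters for the pull-backs of $L$, $\nu$ and $q$ to $\Sigma'$.

Let $\Sigma'_0$ be the complement of an open disc $D$ in $\Sigma'$. The structure group of $(L,\nu,q)$ is $\Cbb^*\times O_{n-2}(\Cbb)$, and it reduces to its identity component because $\Sigma$ is simply connected. So we can fix a trivialization of $(L,\nu,q)$ over $\Sigma'_0$.

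\begin{lem}\label{family}
There is a smooth family of monic polynomial maps
$$P_z:L_z\lra L_z^N,\qquad P_z(w)=w^N+\sum_{i=1}^Nb_i(z)\,w^{N-i}\qquad(z\in\Sigma'),$$
that meets the discriminant transversally and positively, at finitely many points of $\Sigma'_0$. Its monodromy group over $\Sigma'_0$ is $\Gamma_0$, and each $h_j$ occurs as the monodromy around one of these points.

Near each ramification point of $\Sigma'\to\Sigma$, we may assume that $P_z$ has simple roots and constant coefficients in a holomorphic trivialization of $L$ pulled back from $\Sigma$.
\end{lem}

\begin{proof}
Over $D$, take $w^N-1$ in a trivialization of $L|_D$. In the trivialization over $\Sigma'_0$, its roots make $e$ positive turns along $\partial\Sigma'_0$, so this loop represents $\Delta^{2e}$.

Raise the relation of Proposition~\ref{fact} to the power $e$ and move the commutators to the right. We get an expression of $\Delta^{2e}$ as a product of $me$ half-twists and $6e$ commutators. By (\ref{genus}), we can add trivial commutators until there are $g$ of them. The boundary loop therefore extends to a map from $\Sigma'_0$ minus $me$ small discs to $\mathcal P^\circ$, with the required monodromy. We fill in each small disc by one that meets the discriminant once, transversally and positively. We choose these discs away from the ramification points, and the last condition is then obtained by a local homotopy.
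\end{proof}

Consider the manifold
$$Z=\{q(u)+f^6=P_z(w)\}\ \subset\ (\nu\oplus L^{2a}\oplus L)|_{\Sigma'},$$
where $f$ now stands for the coordinate on $L^{2a}$. It is cut out transversally and has real dimension $2n$. Its fibre over $z\in\Sigma'$ is $Z_{P_z}$.

\begin{lem}\label{cycle}
There is a class $\theta=(\theta',\theta'')\in H_{n+1}(Z;R)$ whose intersection with a smooth fibre is $v$. Moreover, $v$ is zero in $H_{n-1}(Z;R)$ and $x''$ is a torsion element of $H_{n-1}(Z;\Zbb)$.
\end{lem}

\begin{proof}
We identify $H_1(C_P)$ with the homology of a smooth fibre by (A). Let $\Sigma'_1$ be $\Sigma'_0$ minus the small discs of the previous proof, and let $Z_1$ be its preimage in $Z$. Since $v$ is invariant under the monodromy, it defines an element of
$$H_2\big(\Sigma'_1,\partial\Sigma'_1;H_{n-1}(Z_P;R)\big)\simeq H_{n+1}(Z_1,\partial Z_1;R).$$
The preimages of $D$ and of the small discs have $H_n=0$, by (A) and (B). So this relative class extends to a class $\theta$ on $Z$.

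The class $v$ vanishes in $Z$ by Lemma~\ref{class}(i) and (B). Finally, every class of $H^{n-1}(Z;\Qbb)$ restricts to a $\Gamma_0$-invariant class on the fibre, and so it vanishes on $x''$ by Lemma~\ref{class}(iii). Hence $x''$ is torsion.
\end{proof}

\begin{lem}\label{model}
Let $Z'$ be a relatively compact open subset of $Z$. There is an admissible map $F$ such that $Z'$ embeds as a relatively compact open subset of $Y_F$, compatibly up to homotopy with the projections to $\Sigma$.
\end{lem}

\begin{proof}
By Lagrange interpolation on the fibres of $\Sigma'\to\Sigma$, extend each $b_i$ to a polynomial in $y$ of degree less than $a$. Its coefficients are smooth on $\Sigma$, since near a branch point the interpolating polynomial is constant. For $\eta>0$, put
$$F_\eta=f^6-w^N-\sum_{i=1}^N\eta^ib_i\,w^{N-i},\qquad f=y^a-h .$$
This map is holomorphic on the fibres of $L\oplus L^2$ and monic of degree $p$ in $y$.\\

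We first modify $F_\eta$ at infinity. Choose $r$ with $r^{2a}>\max|h|$. On the circle bundle $|w|=r$, the polynomial $f^6-w^N$ has simple roots in $y$. So, for small $\eta$, the restriction of $F_\eta$ to this circle bundle is homotopic to $f^6-w^N$ through monic polynomials with simple roots. Scaling $h$ to zero continues the homotopy to $y^p-w^{2p}$.

The map $(\kappa_1,\ldots,\kappa_p)$ from $\Sigma\simeq S^2$ to the configuration space of $p$ points of $\Cbb$ is null-homotopic, because that space is aspherical. So the homotopy can be continued to $F_0$.

Hence there is a smooth map $F$, monic of degree $p$ in $y$, that equals $F_\eta$ for $|w|\leq r$, has simple roots in $y$ for $|w|\geq r$, and equals $F_0$ for large $|w|$. Where $|w|$ is bounded and $|y|$ is large, both $F$ and $F_0$ are dominated by $y^p$. A cut-off there makes $F=F_0$ outside a compact set and creates no zero. Conditions (i) and (ii) of Definition~\ref{adm} now hold.\\

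We check condition (iii) for small $\eta$. A zero of $F$ with $d_vF=0$ lies in the region $|w|<r$, where $F=F_\eta$. At such a zero, $y$ and the $b_i$ are bounded independently of $\eta$. The equation $\partial F/\partial w=0$ gives $w=O(\eta)$, and then $F=0$ gives $f=O(\eta^{2a})$. So the point is close to $\Sigma'\subset\{w=0\}$.

Near a ramification point, $F_\eta=f^6-\eta^NP(w/\eta)$ for a fixed polynomial $P$ with simple roots. This function is holomorphic in all variables, and its differential is nonzero at its zeros because $df\neq0$ near $\Sigma'$. So (iii) holds there.

Away from the ramification points, $(f,w)$ are coordinates on the fibres near $\Sigma'$. After the substitution $f=\eta^{2a}f'$, $w=\eta w'$, the maps $\eta^{-N}F_\eta$ converge in $C^\infty$ on compact sets to $f'^6-P_z(w')$. The points under consideration stay in a compact set. Their limits are points where $f'=0$ and $w'$ is a double root of $P_z$. At such a point the differential in $z$ is an orientation-preserving isomorphism, since the family meets the discriminant transversally and positively. This condition is open, so (iii) holds for small $\eta$.\\

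Finally, choose a tubular neighbourhood of $\Sigma'$ in $L^2$ with normal coordinate $f$. Make the same substitution, together with $u=\eta^pu'$. Then $\eta^{-N}(q+F)$ converges in $C^\infty$ on compact sets to the equation of $Z$. As $Z$ is cut out transversally, this gives the embedding for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a relatively compact open subset $Z'\subset Z$ containing cycles that represent $\theta$, $v$, $x'$ and $x''$, together with chains that realize the relations of Lemma~\ref{cycle}. Lemma~\ref{model} and Proposition~\ref{smooth} give an invariant symplectic submanifold $M_\ell\subset G$ that contains $Z'$ as an open subset. It is simply connected and positive monotone, and $H^2(M_\ell;\Zbb)\simeq\Zbb$. The circle action is Hamiltonian and semi-free because it is so on $G$.

(i) We have $x'\cdot\theta'=\pm x'\cdot v'\neq0$. This intersection number is the same in $Z'$ and in $M_\ell$, up to sign, so $\theta'\neq0$ in $H_{n+1}(M_\ell;\Cbb)$. On $Z'$ the class $[\omega]$ is pulled back from $\Sigma$, so it is a multiple of the class dual to a fibre of $Z\to\Sigma'$. Hence $\theta'\cap[\omega]$ is a multiple of $v'$, which is zero in $M_\ell$. The Poincar\'e dual of $\theta'$ is thus a nonzero element of $H^{n-1}(M_\ell;\Cbb)$ killed by $[\omega]$.

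(ii) The class $x''\in H_{n-1}(M_\ell;\Zbb)$ is torsion, and $x''\cdot\theta''=\pm x''\cdot v''\neq0$ in $\Zbb/\ell$. So its order is divisible by $\ell$.

Since $b_2(M_\ell)=1$, assertion (i) shows that no class of degree~2 satisfies the hard Lefschetz theorem. So the cohomology ring of $M_\ell$ is not that of a compact K\"ahler manifold. The homology of a closed manifold has torsion at only finitely many primes, so by (ii) each homotopy type occurs for only finitely many $\ell$.
\end{proof}

\begin{rem}
The smallest of these manifolds has real dimension $752$. We have not tried to optimize this number, and we do not know the least dimension of a non-K\"ahler Hamiltonian circle manifold with $b_2=1$.
\end{rem}

\end{document}
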